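\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Gaussian matrices with one lead]{A short proof of the resonance law for Gaussian matrices with one lead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozhan determined the joint law of the eigenvalues and resonances of a GOE, GUE or GSE matrix attached to the half-line discrete Laplacian. We give a short proof of his theorem, including the normalization constant and the set of admissible configurations. The proof uses no tridiagonal model, recurrence relations or inverse spectral theorem.
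\end{abstract}

\maketitle

\section{Introduction}

Let $\calJ_0$ be the discrete Laplacian on $\ell^2(\bbZ_+)$, with ones next to the main diagonal and zeros elsewhere. For an $n\times n$ Hermitian matrix $\calH$ and real numbers $\gamma\neq0$, $\kappa>0$, put
\begin{equation}\label{eq:operator}
\widetilde{\calH}=
\begin{pmatrix}
\gamma\calH & \kappa\,\be_n\be_1^*\\
\kappa\,\be_1\be_n^* & \calJ_0
\end{pmatrix}
\qquad\text{on }\ \bbC^n\oplus\ell^2(\bbZ_+)\cong\ell^2(\bbZ_+).
\end{equation}
With $\calH$ Gaussian, this describes a chaotic quantum system opened through a single lead. Kozhan~\cite{K} found the joint law of its eigenvalues and resonances, stated below as Theorem~\ref{th:main}.

His proof, the only one we know of, reduces $\widetilde{\calH}$ to a Jacobi operator as in Dumitriu--Edelman~\cite{DE}, and builds the perturbation determinant in $2n$ steps from the Geronimo--Case equations~\cite{GC}. A Jacobian and a product formula are carried through these steps by induction, separately for even and odd steps. The set of admissible configurations is taken from Damanik--Simon~\cite{DS}.

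We diagonalize $\calH$ instead, and use two observations. First, the perturbation determinant is a \emph{linear, volume-preserving} function of the numerator and denominator of one resolvent entry of $\gamma\calH$ (Lemma~\ref{lm:linear}). Every Jacobian that remains is then a Vandermonde determinant. Second, the single identity~\eqref{eq:key} gives both the product formula and the admissible set. The only result we quote from random matrix theory is the classical eigenvalue density of the Gaussian ensembles.

Several ingredients come from earlier work. Passing from eigenvalues and spectral weights to the coefficients of a polynomial, and then to its zeros, is the method used for rank one perturbations of finite matrices by Kozhan~\cite{K_rank} and Alpan--Kozhan~\cite{AK}; see also Killip--Kozhan~\cite{KK} and the physics papers~\cite{SZ,SS}. The elimination of the lead in Section~\ref{ss:det} is standard, and versions of~\eqref{eq:L} appear in Childs--Strouse~\cite{CS} and Hatano--Ordonez~\cite{HO}. Relation~\eqref{eq:reflect} occurs in~\cite{K}, where it is derived from the recurrences. Our Lemma~\ref{lm:identities} is the counterpart of~\cite[Lemma~1]{K}, and its last part is an analogue of Orlando's formula~\cite[Ch.~XV]{G}. Lemma~\ref{lm:support} is the generic case of the classification in~\cite{DS}, to which we owe the reading of the parity conditions as positivity of residues. It is a statement of Hermite--Biehler type (compare~\cite{KT}). All of these formulas and lemmas are proved here.

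Section~\ref{s:det} is deterministic and studies the perturbation determinant and its zeros. Section~\ref{s:random} contains the theorem and its proof.

\section{The coupled operator}\label{s:det}

Throughout, $x=z+z^{-1}$, and $\Delta(t)=\prod_{j<k}|t_j-t_k|$ for a finite list $t=(t_j)$.

\subsection{The perturbation determinant}\label{ss:det}

The reversed perturbation determinant of $\widetilde{\calH}$ is
$$
L^*(z)=z^{2n}\det\bigl[(x-\widetilde{\calH})(x-\calJ_0)^{-1}\bigr],\qquad |z|>1.
$$
We will see in a moment that it is a monic polynomial of degree $2n$. As in~\cite{K}, its zeros in $|z|>1$ are called the eigenvalues of $\widetilde{\calH}$, and its zeros in $0<|z|\le1$ the resonances. The corresponding energies are the values of $x$.

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\gamma\calH$, with orthonormal eigenvectors $\mathbf v_i$. Set $w_i=\kappa^2|\langle\mathbf v_i,\be_n\rangle|^2$, so that $\sum_iw_i=\kappa^2$, and define polynomials $P,Q$ by
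\begin{equation}\label{eq:PQ}
P(x)=\prod_{i=1}^n(x-\lambda_i),\qquad \frac{Q(x)}{P(x)}=\sum_{i=1}^n\frac{w_i}{x-\lambda_i}.
\end{equation}
Then
\begin{equation}\label{eq:L}
L^*(z)=z^nP(x)-z^{n-1}Q(x).
\end{equation}
Indeed, $(x-\calJ_0)^{-1}\be_1=(z^{-j})_{j\ge1}$ for $|z|>1$. The operator $(x-\widetilde{\calH})\bigl(I_n\oplus(x-\calJ_0)^{-1}\bigr)$ differs from the identity by finite rank, and its lower right block is $I$. By Schur's formula its determinant is
$$
\det\bigl(x-\gamma\calH-\kappa^2z^{-1}\be_n\be_n^*\bigr)=P(x)-z^{-1}Q(x).
$$
With $\calJ_0$ in place of $\widetilde{\calH}$, this $n\times n$ determinant equals $z^n$, since in elimination from the bottom row upwards every pivot is $x-z^{-1}=z$. Dividing one determinant by the other gives~\eqref{eq:L}.

If $\calH$ is quaternionic, $L^*$ is defined after conjugating $\calH$ to a real matrix by a quaternionic unitary fixing $\be_n$. For any of the three kinds of entries, a unitary conjugation fixing $\be_n$ preserves $P$ and $Q$. So~\eqref{eq:L} holds in all cases, and our $L^*$ agrees with that of the Jacobi form used in~\cite{K}.

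\subsection{A linear change of variables}\label{ss:linear}

We now let $P$ and $Q$ vary freely.

\begin{lemma}\label{lm:linear}
Formula~\eqref{eq:L} is an affine bijection from the pairs of real polynomials $(P,Q)$, with $P$ monic of degree $n$ and $\deg Q<n$, onto the real monic polynomials of degree $2n$. In terms of coefficients, its determinant is $\pm1$.
\end{lemma}

\begin{proof}
The coefficients of $P$ and $-Q$ are the coordinates of $z^{-n}L^*$ with respect to the first of the lists
$$
\begin{array}{llllllll}
1,&z^{-1},&x,&z^{-1}x,&x^2,&\dots,&z^{-1}x^{n-1},&x^n;\\
1,&z^{-1},&z,&z^{-2},&z^2,&\dots,&z^{-n},&z^n.
\end{array}
$$
The coefficients of $L^*$ are its coordinates with respect to the second. Each member of the first list is the monomial below it plus a combination of earlier monomials. Hence the transition matrix is triangular with unit diagonal, and the last coordinate is the same for both lists.
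\end{proof}

Let $\Omega=\{(\lambda,w)\in\bbR^{2n}:\lambda_1<\dots<\lambda_n,\ \text{all }w_i>0\}$, and let $\Phi$ be the map $(\lambda,w)\mapsto L^*$ on $\Omega$ given by~\eqref{eq:PQ} and~\eqref{eq:L}. It is injective by Lemma~\ref{lm:linear}.

Call a real polynomial $L^*(z)=\prod_{j=1}^{2n}(z-z_j)$ \emph{generic} if its zeros are simple and $z_jz_k\ne1$ for all $j,k$, including $j=k$. The non-generic polynomials form a proper algebraic subset of the coefficient space, hence a null set.

Given a generic $L^*$, take $P,Q$ from Lemma~\ref{lm:linear} and put $K(z)=z^nP(x)$, a monic polynomial of degree $2n$. Since $x$ is invariant under $z\mapsto1/z$, formula~\eqref{eq:L} gives
\begin{equation}\label{eq:reflect}
(1-z^2)K(z)=z^{2n}L^*(1/z)-z^2L^*(z)=\prod_{k=1}^{2n}(1-zz_k)-z^2L^*(z).
\end{equation}
Setting $z=z_j$ and cancelling $1-z_j^2$, we obtain
\begin{equation}\label{eq:key}
K(z_j)=\prod_{k\ne j}(1-z_jz_k)\ne0.
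\end{equation}

\begin{lemma}\label{lm:identities}
Suppose that $L^*=\Phi(\lambda,w)$ is generic, and let $\kappa^2=\sum_iw_i$. Then
\begin{itemize}
\item[(i)] $\prod_jz_j=1-\kappa^2$;
\item[(ii)] $\sum_jz_j^2=\sum_i\lambda_i^2-2n+2\kappa^2$;
\item[(iii)] $\prod_{j<k}|1-z_jz_k|=\Delta(\lambda)^2\prod_iw_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\lambda_i=\zeta_i+\zeta_i^{-1}$, so that $K(z)=\prod_i(z^2-\lambda_iz+1)$ has the zeros $\zeta_i^{\pm1}$. The polynomial
$$
K(z)-L^*(z)=\sum_iw_i\prod_{l\ne i}(z^2-\lambda_lz+1)
$$
has constant term $\kappa^2$, which gives (i). Its leading term is $\kappa^2z^{2n-2}$, so by Newton's identity $\sum_jz_j^2=\sum_i(\zeta_i^2+\zeta_i^{-2})+2\kappa^2$. This is (ii). Finally, by~\eqref{eq:key}, the symmetry of the resultant, and~\eqref{eq:L},
$$
\prod_{j<k}(1-z_jz_k)^2=\prod_{j=1}^{2n}K(z_j)=\prod_{i=1}^nL^*(\zeta_i)L^*(\zeta_i^{-1})=\prod_{i=1}^nQ(\lambda_i)^2.
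$$
Since $Q(\lambda_i)=w_iP'(\lambda_i)$, (iii) follows.
\end{proof}

\subsection{Locations of the zeros}\label{ss:locations}

The following set is the one used in~\cite{K}.

\begin{definition}
A collection of $k$ nonzero complex numbers $z_j$, counted with multiplicity, belongs to $S(k)$ if:
\begin{itemize}
\item[(i)] it is invariant under complex conjugation;
\item[(ii)] its members with $|z_j|\ge1$ are real and simple;
\item[(iii)] when $r_1<r_2<\dots$ are its members greater than $1$ (if any), no $r_m^{-1}$ is a member, the interval $(r_1^{-1},1]$ holds an even number of members, and each $(r_{m+1}^{-1},r_m^{-1})$ holds an odd number;
\item[(iv)] the collection $\{-z_j\}$ also satisfies (iii).
\end{itemize}
\end{definition}

Consider the zeros of a generic polynomial. Enlarging $(r_m^{-1},r_m)$ to $(r_{m+1}^{-1},r_{m+1})$ adds the zero $r_m$ and the zeros in $(r_{m+1}^{-1},r_m^{-1})$. So conditions (i)--(iv) say exactly this:
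\begin{equation}\label{eq:S}
\begin{gathered}
\text{each $z_j$ with $|z_j|>1$ is real, and the number of real zeros}\\
\text{strictly between $z_j^{-1}$ and $z_j$ is even.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:support}
A generic $L^*$ lies in $\Phi(\Omega)$ if and only if it satisfies~\eqref{eq:S}.
\end{lemma}

\begin{proof}
Call a pole \emph{positive} if it is real and simple, with positive residue. Let $h$ be a real rational function with a pole $a$, $\im a\ge0$. If $\im h$ is bounded above near $a$ within the upper half-plane $\bbC_+$, then $a$ is positive. Indeed, in every other case the leading Laurent term of $h$ is a positive multiple of $\mathrm i$ along some segment in $\bbC_+$ ending at $a$.

Consider
$$
G(z)=\frac{K(z)}{zL^*(z)}=\frac1{z-Q(x)/P(x)}.
$$
It vanishes at infinity, and it has no pole on $|z|=1$ because $z_j\bar z_j\neq1$. By~\eqref{eq:key}, each $z_j$ with $|z_j|>1$ is a simple pole, with residue
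$$
z_j^{2n-2}\prod_{k\ne j}\frac{z_j^{-1}-z_k}{z_j-z_k}.
$$
For real $z_j$, a conjugate pair of zeros contributes a positive factor, and a real $z_k$ contributes a negative factor just when it lies between $z_j^{-1}$ and $z_j$. Thus~\eqref{eq:S} means that all poles of $G$ in $|z|>1$ are positive.

The map $z\mapsto x$ takes $D=\{z\in\bbC_+:|z|>1\}$ onto $\bbC_+$. If $L^*\in\Phi(\Omega)$, then $\im(Q/P)<0$ on $\bbC_+$. Hence $\im G<0$ on $D$, and the poles of $G$ in $|z|>1$ are positive.

Conversely, suppose that these poles are positive. Then $\im G$ is harmonic in $D$, and $\limsup\im G\le0$ at infinity and at every real boundary point, the poles included. On the unit semicircle $x$ is real, so $\im G=-|G|^2\im z\le0$ there. The maximum principle gives $\im G\le0$ in $D$, and therefore
$$
\im\frac{Q(x)}{P(x)}\le\im z\le|x|+1\qquad(x\in\bbC_+,\ P(x)\ne0).
$$
So all poles of $Q/P$ are positive. Moreover $P$ and $Q$ are coprime, because a common zero would give a common zero of $K$ and $L^*$, contrary to~\eqref{eq:key}. Hence $P,Q$ have the form~\eqref{eq:PQ} with $(\lambda,w)\in\Omega$.
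\end{proof}

\section{Gaussian matrices coupled to the lead}\label{s:random}

The ensembles $GOE_n$, $GUE_n$, $GSE_n$ consist of the $n\times n$ Hermitian matrices with real, complex, quaternionic entries ($\beta=1,2,4$, respectively) and density proportional to $\exp(-\frac{\beta n}4\tr\calH^2)$. This is the normalization of~\cite{K}. Put
$$
c=\frac{\beta n}{2\gamma^2},\qquad N=\frac n2+\frac{\beta n(n-1)}4.
$$
By the classical formula~\cite[Ch.~3]{M}, the eigenvalues $\lambda_1<\dots<\lambda_n$ of $\gamma\calH$ have density
\begin{equation}\label{eq:classical}
\frac{c^N\,\Gamma(\beta/2)^n}{(2\pi)^{n/2}\prod_{j=1}^n\Gamma(\beta j/2)}\,\Delta(\lambda)^\beta e^{-\frac c2\sum_i\lambda_i^2}.
\end{equation}
The law of $\calH$ is unchanged under conjugation by an independent Haar matrix. So the numbers $p_i=|\langle\mathbf v_i,\be_n\rangle|^2$ are independent of $\lambda$, and are distributed as the squared moduli of the coordinates of a uniform unit vector. That is, they have the Dirichlet law
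\begin{equation}\label{eq:dirichlet}
\frac{\Gamma(\beta n/2)}{\Gamma(\beta/2)^n}\prod_{i=1}^np_i^{\beta/2-1}\,dp_1\cdots dp_{n-1},\qquad p_i>0,\quad\sum_ip_i=1.
\end{equation}

\begin{theorem}[Kozhan~\cite{K}]\label{th:main}
In~\eqref{eq:operator}, fix $\gamma\ne0$, draw $\calH$ from $GOE_n$, $GUE_n$ or $GSE_n$, and draw $\kappa$ independently with density $F$ on $(0,\infty)$. Then the eigenvalues and resonances $z_1,\dots,z_{2n}$ of $\widetilde{\calH}$ have the joint law
\begin{multline}\label{eq:main}
\frac1{d_{2n,\beta}}\prod_{j<k}|z_j-z_k|\,\prod_{j<k}|1-z_j\bar z_k|^{\frac{\beta-2}2}\prod_{j=1}^{2n}e^{-\frac{\beta n}{4\gamma^2}z_j^2}\Bigl|\frac{1-|z_j|^2}{1-z_j^2}\Bigr|^{\frac{\beta-2}4}\\
\times e^{\frac{\beta n\kappa^2}{2\gamma^2}}\frac{F(\kappa)}{\kappa^{\beta n-1}}\,\Bigl|\bigwedge_{j=1}^{2n}dz_j\Bigr|
\end{multline}
on $S(2n)$, where $\kappa=\bigl(1-\prod_jz_j\bigr)^{1/2}$ and
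$$
d_{2n,\beta}=\pi^{n/2}\,2^{n/2+1}\,e^{cn}\,c^{-N}\prod_{j=1}^{n-1}\Gamma(\beta j/2).
$$
\end{theorem}

\begin{remarks}
1. On the configurations with $M$ non-real pairs $\xi_j\pm\mathrm i\eta_j$ and $\ell$ real points $t_j$, the symbol $|\bigwedge dz_j|$ means $2^M\prod d\xi_j\,d\eta_j\prod dt_j$, with each unordered configuration counted once. Equivalently, as in~\cite{K}, one integrates over all labellings and divides by $M!\,\ell!\,2^M$.

2. The proof uses nothing about $\calH$ beyond~\eqref{eq:classical}, \eqref{eq:dirichlet} and the independence of $\lambda$ and $p$. By~\cite[Theorem~2.12]{DE} these hold for every $\beta>0$ for the rescaled tridiagonal $\beta$-ensemble with its basis reversed. So that model is covered as well.

3. The proof also covers deterministic $\kappa$. The constant coefficient of $L^*$ is $u_0=1-\kappa^2$, so fixing $\kappa$ removes $u_0$ from the variables and the factor $|du_0/d\kappa|=2\kappa$ from the Jacobian. The other coefficients then have the density~\eqref{eq:coefficients} with $2\kappa$ in place of $F(\kappa)$. For $\kappa=1$ they are the coefficients of $L^*(z)/z$, and our lemmas allow a zero at the origin. The $2n-1$ remaining zeros therefore obey~\eqref{eq:main} on $S(2n-1)$, with the factors involving $\kappa$ deleted and with normalization constant $\frac12e^{-c}d_{2n,\beta}$, as stated in~\cite{K}.
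\end{remarks}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $w_i=\kappa^2p_i$, we have $dw=2\kappa^{2n-1}d\kappa\,dp_1\cdots dp_{n-1}$. Multiplying~\eqref{eq:classical}, \eqref{eq:dirichlet} and $F(\kappa)\,d\kappa$, we find that $(\lambda,w)$ has the law
\begin{equation}\label{eq:lw}
\frac{e^{cn}}{d_{2n,\beta}}\Bigl(\Delta(\lambda)^2\prod_iw_i\Bigr)^{\frac{\beta-2}2}e^{-\frac c2\sum_i\lambda_i^2}\,\frac{F(\kappa)}{\kappa^{\beta n-1}}\;\Delta(\lambda)^2\,d\lambda\,dw\qquad\text{on }\Omega.
\end{equation}

Let $u=(u_0,\dots,u_{2n-1})$ be the non-leading coefficients of $L^*=\Phi(\lambda,w)$. We claim that
\begin{equation}\label{eq:jacobian}
\Delta(\lambda)^2\,d\lambda\,dw=du=\prod_{j<k}|z_j-z_k|\,\Bigl|\bigwedge_{j=1}^{2n}dz_j\Bigr|.
\end{equation}
The Jacobian matrix of the coefficients of $f(s)=\prod_i(s-t_i)$ with respect to its zeros has as columns the coefficients of $-f(s)/(s-t_i)$. Multiplying it by the Vandermonde matrix of $t$ gives $-\operatorname{diag}(f'(t_i))$, so its determinant has modulus $\Delta(t)$. With $f=L^*$ and $|d(\xi+\mathrm i\eta)\wedge d(\xi-\mathrm i\eta)|=2\,d\xi\,d\eta$, this is the second equality. For the first, note that
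$$
\frac{\partial P}{\partial w_i}=0,\qquad-\frac{\partial P}{\partial\lambda_i}=\frac{\partial Q}{\partial w_i}=\frac{P(x)}{x-\lambda_i}.
$$
So the Jacobian matrix of $(\lambda,w)\mapsto(P,Q)$ is block triangular, and each of its two diagonal blocks contributes $\Delta(\lambda)$. By Lemma~\ref{lm:linear}, the passage from $(P,Q)$ to $u$ contributes $1$. This proves~\eqref{eq:jacobian}.

As $\Phi$ is injective, $u$ has a density, and so $L^*$ is almost surely generic. Substituting Lemma~\ref{lm:identities} into~\eqref{eq:lw} shows that this density is
\begin{equation}\label{eq:coefficients}
\frac1{d_{2n,\beta}}\prod_{j<k}|1-z_jz_k|^{\frac{\beta-2}2}\,e^{-\frac c2\sum_jz_j^2}\,e^{c\kappa^2}\frac{F(\kappa)}{\kappa^{\beta n-1}}\qquad\text{on }\Phi(\Omega),
\end{equation}
with $\kappa^2=1-\prod_jz_j$. By Lemma~\ref{lm:support}, $\Phi(\Omega)$ is the set of polynomials whose zeros form a configuration in $S(2n)$, up to the null set where $L^*$ is non-generic or $u_0=0$. Finally, conjugation permutes the zeros, so $\prod_{j,k}|1-z_jz_k|=\prod_{j,k}|1-z_j\bar z_k|$, that is,
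$$
\prod_{j<k}|1-z_jz_k|=\prod_{j<k}|1-z_j\bar z_k|\,\prod_j\Bigl|\frac{1-|z_j|^2}{1-z_j^2}\Bigr|^{1/2}.
$$
Inserting this into~\eqref{eq:coefficients} and using the second equality in~\eqref{eq:jacobian} gives~\eqref{eq:main}.
\end{proof}

\end{document}
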